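# Wire-by-wire graph recovery from nanowire photomicrographs and its sharp density limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Photomicrographs of nanowire networks are commonly converted into graphs by binarization and skeletonization. We determine up to what density the true graph can be read from such an image, and give a pipeline that reaches this limit. The wires are modelled as independent random segments with coverage $\eta$. The shortest have apparent aspect ratio $A\to\infty$ and cover about $K$ pixels. A topology-preserving skeleton retains at most a fraction $e^{-\eta}+o(1)$ of the network's meshes. In contrast, a polynomial-time pipeline that selects whole wires recovers all but a vanishing fraction of the wires and cross-points whenever $\eta\le\eta_c-\delta$, where

$$\eta_c=\ln K-\ln\ln A$$

and $\delta>0$ is arbitrary. Near this threshold almost every pixel is bright. The threshold is sharp: at $\eta_c+\delta$ no method recovers almost all wires from the binarized image, and for wires of equal length none locates even a fixed positive fraction. The pipeline also tolerates pixel noise. With additive grey levels it works up to $\eta=A/\ln^{13}A$, exponentially beyond the limit imposed by binarization. Finally, the recovered graph has asymptotically the correct *clustering coefficient* and *path length* at every fixed edge-removal probability. All results are theoretical.

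## Introduction

Self-assembled nanowire networks (NWNs) are candidates for neuromorphic hardware, and their response depends on how the wires are interconnected. Their topology has mostly been studied on simulated assemblies, either planar [1] or stacked [2–4]. Simulating a particular device requires the graph of that device.

Tau Anzoátegui et al. [5] obtain such a graph by binarizing a dark-field image and thinning it to a skeleton. They then study its degrees, communities, *clustering coefficient* (CC) and *path length* (PL), modelling false junctions by random edge removal. Their nodes are fragments of wires. Related graph extractions are used for electron micrographs [6] and biological fibres [7]. Other methods separate individual strands by directional filtering [8], overlap-aware processing of binary masks [9] or neural networks [10]. We know of no correctness proof or density limit for these methods.

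Our tools have several precedents. Baddeley and van Lieshout [11] interpreted morphological erosion as a maximum-likelihood method for recognizing objects, and the Hough transform as a likelihood ratio. Finite families of templates are standard in the detection of a single geometric object [12]. Discarding every candidate that touches a dark pixel is the COMP rule of group testing [13], a field in which all-or-nothing transitions are known [14–16]. Those results concern finitely many items and randomly drawn tests. Here the candidates form a continuum, and geometry fixes the tests and correlates them.

In this study we replace the skeleton by a selection of whole wires and prove that it yields the correct graph. We also prove that no procedure using the binarized image has a higher density threshold.

## Deposition model and image formation

Lengths are measured in units of the apparent wire width, which is set by the optics. A wire has length $sA$, where $s$ follows a fixed law whose support has minimum $1$ and maximum $\kappa$. Equal lengths correspond to $\kappa=1$.

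A *placement* $x$ consists of a centre, a direction and a value $s_x\in[1,\kappa]$. Its *trace* $T_x$ is the corresponding closed $s_xA\times1$ rectangle. The field of view is a square of side $L=RA$ with periodic boundaries, where $R\ge5\kappa$ is fixed.

The wires form a homogeneous, isotropic Poisson process $\Phi$ of areal density $\lambda\ge A^{-2}$ and intensity measure $\Lambda$. The **wire graph** has one node per wire and one edge per crossing of two axes. With $\bar s=\mathbb Es$, the coverage and the mean numbers of nodes and edges are

$$\eta=\lambda\bar sA,\qquad N=\lambda L^2,\qquad J=\frac{N\eta\bar sA}{\pi}=\frac{\bar s^2N^2}{\pi R^2}.$$

Pixels are the points of a square grid of fixed pitch $a\le1/2$, with $L/a$ an integer. Let $P_x$ be the set of pixels in $T_x$. In the binarized image, a pixel is bright if some wire's trace covers it. It is therefore dark with probability $e^{-\eta}$. Put

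$$K=\frac A{a^2},\qquad M=Ke^{-\eta}=e^{\eta_c-\eta}\ln A. \tag{1}$$

Thus $M$ is the mean number of dark pixels in an arbitrary $A\times1$ rectangle.

We let $A\to\infty$ and allow $\eta$ to depend on $A$. Positive constants $C,c$ may depend on the fixed parameters, but not on $A$ or $\eta$. We write $O_P$ and $o_P$ for orders in probability. We use the Mecke formula [17]: the mean of a sum over one or two wires is an integral over their placements, with the other wires distributed as $\Phi$.

## Pipeline for wire-resolved graph generation

We first quantify what a skeleton loses, using a classical count of uncovered regions [18]. A *mesh* is a disc-shaped face of the drawing formed by the wire axes. By Euler's formula there are at least $J-N$ meshes on average. A mesh without dark pixels appears filled, and topology-preserving thinning cannot reopen it.

A mesh with a dark pixel contains an uncovered region whose lowest corner is a crossing of two trace boundaries. Two sides of lengths $l,l'$, with outer normals at angle $\alpha$, cross for relative positions of area $ll'\sin\alpha$. The corner is a lowest point with probability $\alpha/2\pi$, and is uncovered with probability $e^{-\eta}$. The mean of $\alpha\sin\alpha/2\pi$ over $(0,\pi)$ is $1/2\pi$, and the mean perimeter of a trace is $2(\bar sA+1)$. Hence

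$$\mathbb E\,\#\{\text{visible meshes}\}\le Je^{-\eta}\Big(1+\frac1{\bar sA}\Big)^2. \tag{2}$$

When $\eta$ is bounded away from zero, $N=o(J)$, so at most a fraction $e^{-\eta}+o(1)$ of the meshes survives.

The alternative pipeline has three steps.

1. Call a placement *admissible* if it contains no dark pixel.
2. Among the admissible placements sharing fewer than $K/4$ pixels with each one already selected, select one whose length is within one unit of the supremum. Repeat until none remains.
3. Return the crossing graph of the selected axes.

The pipeline needs neither the density nor the length law, apart from the length range. The possible sets $P_y$ are determined by the cells of an arrangement of $O(L^2)$ algebraic surfaces of bounded degree in at most four variables. They are polynomially many and can be enumerated, with their length ranges, in polynomial time [19]. The proof below shows that there are at most $CL^2$ selections.

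To measure errors, we pair wires one-to-one with selected placements. A pair is allowed only if each member contains at least 90% of the other's pixels. Let $U$ count the unpaired wires and unpaired placements. Let $V$ count the edges of either graph that have no counterpart in the other. Table 1 summarizes the results.

| Image | Method | Outcome |
|---|---|---|
| Binarized | Skeleton | Loses a positive fraction of meshes unless $\eta\to0$ |
| Binarized | This pipeline | Succeeds for $\eta\le\eta_c-\delta$ |
| Binarized | Any method | Fails for $\eta_c+\delta\le\eta\ll A$ |
| Binarized, noisy | This pipeline | Succeeds for $\eta\le\frac12\ln A-2\ln\ln A$ |
| Additive grey levels, noisy | This pipeline | Succeeds for $\eta\le A/\ln^{13}A$ |

*Table 1. Coverage ranges for graph recovery. Success means $U=o_P(N)$ and $V=o_P(J)$.*

**Theorem 1.** *Fix $\delta>0$. If $\eta\le\eta_c-\delta$, there is a pairing for which*

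$$\frac UN=O_P\Big(e^{-cM}+\frac{\ln^{13}A}{A}\Big),\qquad \frac VJ=O_P\Big(\frac{\ln M}{M}+\frac{\ln^{13}A}{A}\Big).$$

Both errors vanish, since $M\ge e^\delta\ln A$. At fixed coverage they are at most $A^{-1+o(1)}$.

The proof uses two lemmas. In both, $Q$ is a rectangle of length $u\le2\kappa A$ and width $v\in[1/2,2]$. Angles between directions lie in $[0,\pi/2]$.

**Lemma 1.**

*(i) $Q$ contains between $uv/(2a^2)-C$ and $C(u+1)$ pixels.*

*(ii) A trace at angle $\theta$ to $Q$ meets it in a set of diameter at most $C/\theta$, containing at most $C/\theta$ pixels. The placements meeting $Q$ at angle at most $\theta$ have measure at most $C\eta\theta(A\theta+1)$. Those sharing at least $j\ge1$ pixels with $Q$ have measure at most $C\eta A/j^2$.*

*(iii) The placements covering two points at distance $r\ge a$ have measure at most $\eta\min(1-2a/\pi,\,1/r)$.*

*(iv) If the centre and direction of $Q$ are uniform, its pixel count has mean $uv/a^2$ and variance at most $CA\ln A$.*

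*Proof.* (i) Let $\alpha\le\pi/4$ be the angle between $Q$ and the nearest grid direction. At least $u\cos\alpha/a-C$ grid lines of the other direction cut both long sides. Each chord has length $v/\cos\alpha\ge a$, so it holds at least $v/(2a\cos\alpha)$ pixels. The upper bound follows by covering $Q$ with unit squares.

(ii) The first claim holds for the intersection of the two infinite strips. At angle $\theta$, the centres for which a trace meets $Q$ occupy an area at most $CA(A\theta+1)$. Integrating over directions gives the second claim. Sharing $j$ pixels requires $\theta\le C/j$ and $j\le CA$, which gives the third.

(iii) The measure equals $\lambda\,\mathbb E[(sA-r|\cos\theta|)_+(1-r|\sin\theta|)_+]$, with $\theta$ uniform. This is at most $\eta\,\mathbb E(1-r|\sin\theta|)_+$. The last expectation is nonincreasing in $r$ and equals $1-2a/\pi$ at $r=a$. For $r\ge1$ it is at most $(2/\pi)\arcsin(1/r)\le1/r$.

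(iv) Put $\psi(r)=\mathbb E[(u-r|\cos\theta|)_+(v-r|\sin\theta|)_+]$. The second moment of the count is $a^{-2}\sum_{z\in a\mathbb Z^2}\psi(|z|)$. The function $\psi$ is nonincreasing, is at most $CA\min(1,1/r)$, and vanishes beyond $u+v$. Also $\int\psi(|z|)\,dz=(uv)^2$. Therefore

$$a^2\sum_z\psi(|z|)\le\int\psi\big((|z|-a)_+\big)\,dz\le(uv)^2+CA\ln A.\qquad\square$$

Nearly parallel wires must be treated separately, because one of them can cover much of a candidate. Set $\theta_0=A^{-1}\ln^3A$. A wire is a *companion* of $Q$ if its trace meets $Q$ at angle at most $\theta_0$. It is *transversal* if its angle with $Q$ exceeds $\theta_0$. The two families are independent. By Lemma 1(ii), the number of companions is Poisson with mean at most

$$\nu=C\eta A^{-1}\ln^6A. \tag{3}$$

**Lemma 2.** *Let $\eta\le\ln K$ and $M_*=\min(M,\ln^2A)$. Let $S$ be a set of at least $\sigma K>0$ pixels of $Q$. The following hold uniformly in $Q$, $S$ and $\sigma$.*

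*(i) If $Z$ pixels of $S$ are left uncovered by the transversal wires, then*

$$\mathbb P(Z=0)\le e^{-(1-o(1))\sigma M_*},\qquad \mathbb P(Z\le\sigma M/2)\le e^{-(1-o(1))\sigma M_*/8}.$$

*(ii) All pixels of $S$ are bright with probability at most $Cu_0/|S|$, where $u_0=e^\eta+\eta\ln A$.*

*Proof.* (i) Classify transversal placements by the subset of $S$ that they cover. The classes are free of wires independently, and a pixel is uncovered exactly when all classes covering it are free. Janson's inequalities [20, Theorems 2.14 and 2.18] therefore give

$$\mathbb P(Z=0)\le e^{-(\mathbb EZ)^2/\Delta},\qquad \mathbb P(Z\le\mathbb EZ/2)\le e^{-(\mathbb EZ)^2/(8\Delta)}.$$

Here $\Delta$ is the sum, over ordered pairs of pixels having a class in common, of the probability that both are uncovered. The diagonal is included.

The transversal coverage is $\eta'=\eta(1-2\theta_0/\pi)=\eta-o(1)$, so $\mathbb EZ\ge\sigma M$. Pixels with a common class are at distance $r\le C/\theta_0$. Given that one pixel is uncovered, Lemma 1(iii) bounds the probability that another is uncovered by $Ce^{-2a\eta/\pi}$. For $r>\eta$ it gives the better bound $Ce^{-\eta}$. Counting pixels by Lemma 1(i), we get $\Delta\le(1+D)\mathbb EZ$ with

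$$D=C(1+\eta)e^{-2a\eta/\pi}+Ce^{-\eta}/\theta_0.$$

The second term contributes $O(\ln^{-3}A)$ to $(1+D)/M$. The remainder of this ratio is $(1+o(1))/M$ if $\eta\ge\frac12\ln A$, and $O(A^{-1/2})$ otherwise. Thus $(1+D)/M\le(1+o(1))/M_*$, which proves (i).

(ii) Let $\Lambda_{pq}$ be the measure of the placements covering both $p$ and $q$. The number of dark pixels in $S$ has variance divided by squared mean equal to $|S|^{-2}\sum_{p,q}(e^{\Lambda_{pq}}-1)$. For fixed $p$, separate $q=p$, distances up to $\eta$, and larger distances. The sum over $q$ is at most

$$e^\eta+C(1+\eta)e^{\eta(1-2a/\pi)}+C\eta\ln A\le Cu_0.$$

Chebyshev's inequality completes the proof. $\square$

**Proof of Theorem 1.** Fix $0<\varepsilon\le1/(200\kappa)$ such that $(1-8\varepsilon)e^\delta\ge1$.

*Step 1: templates.* Discretize the placements, with steps proportional to $\varepsilon/A$ in direction, $\varepsilon A$ along that direction, $\varepsilon$ across it, and $\varepsilon$ in $s$. For each direction, keep the grid cells that meet the field of view; they cover it with bounded multiplicity. This gives at most $CL^2\le CNA/\eta$ *templates*.

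The *core* $t^-$ and *hull* $t^+$ of a template $t$ are its trace scaled about its centre by $1-\varepsilon$ and $1+\varepsilon$. If the proportionality factor is small enough, the template $t=t(y)$ whose cell contains $y$ satisfies $|s_t-s_y|\le\varepsilon/8$ and

$$(1-2\varepsilon)T_y\subset t^-\subset T_y\subset t^+\subset(1+2\varepsilon)T_y. \tag{4}$$

The outer two rectangles are scaled about the centre of $y$. Every core contains at least $K/3$ pixels, by Lemma 1(i). Distinct selected placements therefore have distinct templates.

Call $t$ *regular* if its core has at least $(1-5\varepsilon)s_tK$ pixels and its hull has at most $(1+5\varepsilon)s_tK$. If $t$ is irregular, then for every $y$ in its cell one of the outer rectangles in (4) has a pixel count differing from its mean by more than $\varepsilon K/2$. By Lemma 1(iv), at most $CL^2A^{-1}\ln A$ templates are irregular.

The companions of a template are those of its hull. Call $t$ *faithful* to a wire if that wire covers all but at most $\varepsilon K$ pixels of $t^-$. Such a wire lies at angle at most $C/A$ and is a companion. In particular, at most $C$ templates are faithful to any given wire.

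*Step 2: spurious candidates.* A *ghost* is a template that equals $t(y)$ for some admissible $y$ but is faithful to no wire. Its core is entirely bright. To count ghosts with at most one companion, condition on the companions and apply Lemma 2(i). There are two cases.

- The companion is absent or covers fewer than $\varepsilon K$ core pixels. The transversal wires must then cover at least $(1-6\varepsilon)K$ pixels if $t$ is regular, and at least $K/4$ in any case.
- The companion covers at least $\varepsilon K$ core pixels. This has probability at most $C\eta/A$, by Lemma 1(ii). More than $\varepsilon K$ pixels remain to be covered, since $t$ is not faithful to it.

Summing over templates, the mean number of these ghosts is at most

$$CN\Big[\frac A\eta e^{-(1-7\varepsilon)M_*}+\frac{\ln A}{\eta}e^{-M_*/5}+e^{-\varepsilon M_*/2}\Big]\le CNe^{-\varepsilon M_*/2}. \tag{5}$$

For $\eta\ge1$, the last inequality uses $(1-8\varepsilon)M_*\ge\ln A$. For $\eta<1$, it uses $M_*=\ln^2A$ and $1/\eta\le A$.

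Call a template *bad* if it is irregular, is a ghost, or has at least two companions. Call a wire *clean* if it is a companion of no bad template. The number $n$ of companions of a template satisfies $\mathbb E[n;\,n\ge2]\le\nu^2$. Hence the mean number of ghosts and non-clean wires is bounded by the right side of (5) plus

$$CL^2\big(\nu A^{-1}\ln A+\nu^2\big)\le CN(1+\eta)A^{-1}\ln^{12}A. \tag{6}$$

*Step 3: pairing.* Let $x$ be a clean wire. It is a companion of $t(x)$, so $t(x)$ is regular and $|P_x|\le(1+6\varepsilon)s_xK$.

Since $x$ is admissible, some selected placement shares at least $K/4$ pixels with it. Let $y$ be the first. The wire $x$ was still eligible when $y$ was selected, so $s_y\ge s_x-1/A$. By Lemma 1(ii), $x$ is a companion of $t(y)$. Thus $t(y)$ is not bad: it is regular and faithful to its only companion, $x$. It follows that

$$|P_x\cap P_y|\ge(1-7\varepsilon)s_xK,\qquad |P_x\setminus P_y|\le13\varepsilon\kappa K,\qquad |P_y\setminus P_x|\le11\varepsilon\kappa K.$$

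We may therefore pair $x$ with $y$. This pairing is one-to-one, because $t(y)$ has only one companion.

Suppose another selected $y'$ had a template faithful to $x$. That template would be regular, so $y'$ would contain at least $(1-6\varepsilon)K$ pixels of $P_x$. It would then share more than $K/4$ pixels with $y$, contrary to the selection rule.

Every unpaired placement therefore has a template that is a ghost or is faithful to a non-clean wire. Equations (5) and (6) now give the bound on $U$.

*Step 4: endpoints.* For a paired wire $x$, let $d_x\le2\kappa A$ be the larger displacement between its endpoints and those of its partner $y$. By Lemma 1(ii), the axis of $y$ has slope at most $C/A$ relative to $x$, and stays within distance $C$ of the line through $x$. Also, $y$ is at most one unit shorter than $x$.

Consequently, if $d_x\ge u\ge C_1$ for a large constant $C_1$, then $y$ extends at least $u-C$ beyond one end of $x$. Its trace contains a $(u/2)\times(1/2)$ rectangle starting one unit beyond that end. Round the lateral offset to a multiple of $1/10$ and the slope to a multiple of $1/(10\kappa A)$. The rectangle stays inside $T_y$ and becomes one of at most $C$ *test rectangles* determined by $x$ and $u$.

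Each test rectangle is disjoint from $T_x$ and has at least $u/4$ pixels. One of them must be entirely bright. Lemma 2(ii) and the Mecke formula give

$$\mathbb P(x\text{ is paired and }d_x\ge u)\le Cu_0/u, \tag{7}$$

where $u_0=o(A)$.

*Step 5: cross-points.* Let $\rho(x,x')$ be the least distance from an endpoint of either axis to the other axis. Suppose two paired wires cross and their partners do not, or conversely. Move the endpoints linearly to those of the partners. At some moment an endpoint touches the other segment, so $\rho\le d_x+d_{x'}$. Label the wires so that $d_x\ge\rho/2$.

Fix $x$ and a scale $u=2^iC_1\le2\kappa A$, and consider the placements $x'$ with $2u\le\rho<4u$. For each direction, their centres occupy an area at most $CAu$. Their total measure is therefore at most $C\eta u$. Those at angle at most $C_2/u$ to $x$ have measure at most $C\eta$.

For a large constant $C_2$, each remaining $x'$ covers at most $u/8$ pixels of any test rectangle, by Lemma 1(ii). The other wires must cover the rest of some test rectangle, which has probability at most $C\min(1,u_0/u)$. Finally, placements with $\rho<2C_1$ have measure at most $C\eta$.

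By the two-wire Mecke formula, the mean number of wrong edges between paired nodes is at most

$$CN\eta\sum_u\big(1+\min(u,u_0)\big)\le CN\eta\Big(\ln A+u_0\ln\frac{CA}{u_0}\Big)\le CJ\Big(\frac{\ln M}M+\frac{\ln^3A}A\Big).$$

At most $U(|\Phi|+U)$ further edges touch unpaired nodes. Since $J$ is of order $N^2$, the bound on $V$ follows. $\square$

## Density limit of binarized images

Failure of one pipeline does not show that the information is absent. The next result covers every procedure, including randomized or trained ones that know all model parameters. It also uses a much weaker criterion for success.

**Theorem 2.** *Fix $\delta,f,C_0>0$ and $s_0\in[1,\kappa]$. Suppose*

$$\eta\ge\eta_c+\ln s_0+\delta,\qquad \eta=o(A).$$

*Let any procedure return at most $C_0N$ placements from the binarized image. The mean number of wires with $s\le s_0$ that share at least $fK$ pixels with some returned placement is $o(N)$.*

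Every $s_0>1$ includes a positive fraction of the wires. Thus $\eta_c$ is the sharp threshold for recovering almost all wires, whatever the length law. For equal lengths the transition is all-or-nothing.

*Proof.* Let $\Phi_1$ consist of the wires with $s\le s_0$. Write $\Lambda_1$ for its intensity and $\eta_1$ for its coverage. Let $Y$ be the image and $H$ its entropy conditional on the longer wires.

We first derive an entropy inequality of Donsker–Varadhan type. Condition on the longer wires and on the procedure's random choices. For a bounded $g\ge0$ and a fixed image $z$, the variable

$$X_z=\exp\Big(\sum_{x\in\Phi_1}g(x,z)-\int(e^{g(x,z)}-1)\,d\Lambda_1\Big)$$

has mean one, by the Poisson Laplace functional. If $p(z)$ is the probability of image $z$, then $\mathbb E[p(Y)X_Y]\le\sum_zp(z)\mathbb EX_z=1$. Applying Jensen's inequality and removing the conditioning gives

$$\mathbb E\sum_{x\in\Phi_1}g(x,Y)\le H+\mathbb E\int(e^{g(x,Y)}-1)\,d\Lambda_1. \tag{8}$$

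A pixel escapes the longer wires with probability $e^{-(\eta-\eta_1)}$. Its entropy is then at most $e^{-\eta_1}(\eta_1+1)$; otherwise it is zero. Put $N_1=\int s\,d\Lambda_1\le s_0N$. Subadditivity of entropy yields

$$H\le\frac{L^2}{a^2}e^{-\eta}(\eta_1+1)=MN_1+\frac{\bar sNM}{\eta}\le MN_1+CN. \tag{9}$$

The last step uses $s_0M\le e^{-\delta}\ln A\le C\eta$.

We now choose $g$. Let $B$ be the set of placements sharing at least $fK$ pixels with a returned one, and let $W=|\Phi_1\cap B|$. Lemma 1(ii) gives $\Lambda(B)\le CN\eta/A$. Put $b=\ln(A/\eta)$, which tends to infinity.

If $M<1$, take $g=b$ on $B$ and zero elsewhere. Then (8) and (9) give $b\,\mathbb EW\le CN$, as required.

If $M\ge1$, then $\eta\le\ln K$ and $M_*=M$. Fix $\gamma\in(0,1/2)$. Let $F$ be the set of admissible placements with $s_x\le s_0$ and $|P_x|\ge(1-\gamma)s_xK$. Put $m_x=(1-2\gamma)s_xM$, so that $e^{m_x}\le A^{e^{-\delta}}$.

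A fixed placement can be admissible only if it has a companion or the transversal wires cover it. By (3) and Lemma 2(i), for large $A$,

$$e^{m_x}\,\mathbb P(x\in F)\le A^{e^{-\delta}}\nu+e^{m_x-(1-o(1))(1-\gamma)s_xM}\le2.$$

Take $g=b$ on $B$, $g=m_x$ on $F\setminus B$, and $g=0$ elsewhere. The expected integral in (8) is then at most $CN$.

Every true wire is admissible. By Lemma 1(iv), all but a mean fraction $o(1)$ of $\Phi_1$ lies in $F$. The left side of (8) is therefore at least

$$(1-2\gamma-o(1))MN_1+(b-s_0M)\,\mathbb EW.$$

Comparison with (9) gives

$$(b-s_0M)\,\mathbb EW\le(2\gamma+o(1))N\ln A+CN.$$

Since $b-s_0M\ge(1-e^{-\delta}-o(1))\ln A$, we obtain $\limsup\mathbb EW/N\le2\gamma/(1-e^{-\delta})$. Let $\gamma\downarrow0$. $\square$

For orientation, take the nominal values of [5]: a length of 70 μm and a density of 2500 mm⁻². Assume, for illustration only, an apparent width of 2 μm and a pixel pitch of 1 μm. Then $\eta=0.35$, whereas $\eta_c\approx3.7$. The theorems are asymptotic, so these figures indicate scales and are not guarantees at $A=35$.

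## Noisy and grey-level images

Only the admissibility test has to change for other kinds of image. Put $h=K/\sqrt{\ln A}$.

**Theorem 3.** *The pipeline gives $U=o_P(N)$ and $V=o_P(J)$ in both of the following cases.*

*(a) Each binarized pixel is flipped independently with a known, fixed probability $\beta<1/2$, and $\eta\le\frac12\ln A-2\ln\ln A$. A placement $y$ is admissible if at most $\beta|P_y|+\sqrt K\ln A$ of its pixels appear dark.*

*(b) The value $Y_p$ of a pixel is the number of traces covering it, plus independent centred Gaussian noise of fixed variance. The coverage is known and satisfies $\eta\le A/\ln^{13}A$. A placement $y$ is admissible if $\sum_{p\in P_y}(Y_p-\eta)\ge|P_y|-h$.*

*Proof.* We show that, with probability tending to one, two properties hold:

- Every wire is admissible.
- If $y$ is admissible and $t(y)$ has at most one companion, then it has exactly one, and that wire covers all but at most $2h$ pixels of $P_y$.

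There are polynomially many pairs $(P_y,t(y))$. It is therefore enough to obtain failure probabilities smaller than every power of $A$.

(a) Let $Z_y$ count the truly dark pixels of $P_y$. By Hoeffding's inequality, the observed count is within $\sqrt K\ln A$ of $\beta|P_y|+(1-2\beta)Z_y$, except with probability $2e^{-c\ln^2A}$. Hence all wires are admissible, and every admissible $y$ has $Z_y\le C\sqrt A\ln A$.

Condition on the companions of $t(y)$, and suppose they leave at least $h$ pixels of $P_y$ uncovered. Apply Lemma 2(i) with $\sigma=(\ln A)^{-1/2}$ and $M\ge\sqrt A\ln^2A$. It gives $Z_y\ge\frac12\sqrt A\ln^{3/2}A$, except with probability $e^{-c\ln^{3/2}A}$. Such a placement is not admissible.

(b) Wires transversal to $t(y)$ contribute the Poisson sum $\sum_x|P_x\cap P_y|$ to the total intensity of $P_y$. Its mean is $\eta|P_y|-O(\eta\ln^3A)=\eta|P_y|-o(h)$. By Lemma 1(ii), its terms are at most $C/\theta_0$ and its variance is at most $C\sum_{j\le CA}\eta A/j\le C\eta A\ln A$.

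Bernstein's inequality for Poisson sums [21] bounds the probability of a deviation larger than $h/3$ by

$$2\exp\Big(-\frac{ch^2}{\eta A\ln A+h/\theta_0}\Big)\le2e^{-c\ln^2A}.$$

The summed Gaussian noise obeys the same final bound. Thus $\sum_{p\in P_y}(Y_p-\eta)$ is within $h$ of the companions' total contribution, simultaneously for all $y$. Both properties follow, because each wire is a companion of its own template.

In either case, every ghost now has at least two companions. Only (6) remains in Step 2, and it is $o(N)$. Step 3 is unchanged. A test rectangle in Step 4 has at most $2h$ pixels, so $d_x\le Ch$ for every paired wire. Wrong edges between paired nodes then require $\rho\le Ch$, and the mean number of such pairs is at most $CN\eta h=o(J)$. Edges at unpaired nodes are bounded as before. $\square$

A randomized procedure could add the flips itself, so Theorem 2 also applies to case (a). The range in (a) is therefore optimal within a factor $2+o(1)$. Case (b) shows that binarization causes the logarithmic ceiling: when intensities add, the accessible coverage is nearly linear in $A$.

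## Topological analysis

A recovered cross-point need not be a physical contact. Following [5], we remove edges independently with probability $p_{\mathrm{er}}$. In the wire graph this opens a junction and leaves both wires intact.

CC is the mean, over nodes, of the fraction of pairs of neighbours that are linked. PL is the mean graph distance in the largest component. Let $G$ be the Euclidean distance between the axes of two independent random wires, in units of $A$.

**Corollary 4.** *Assume the conditions of Theorem 1 or 3 and fix $p_{\mathrm{er}}<1$. Use the same removal decision for corresponding edges of the true and recovered graphs. Then the differences between their values of CC and of PL tend to zero in probability. If $N\to\infty$, both graphs satisfy, in probability,*

$$\mathrm{CC}\to(1-p_{\mathrm{er}})\,\mathrm{CC}_0,\qquad \mathrm{PL}\to1+\mathbb E\lceil G/\kappa\rceil+p_{\mathrm{er}}\,\mathbb P(G=0), \tag{10}$$

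*where $\mathrm{CC}_0>0$ depends only on the length law.*

*Proof.* Pass to subsequences. If $N$ is bounded, the integers $U$ and $V$ are zero with probability tending to one, and the graphs coincide.

Otherwise let $N\to\infty$ and divide lengths by $A$. The empirical law of the true wires converges to the law $\mu$ of one random wire. So does that of the selected placements, by the bound on $U$ and by (7) or $d_x\le Ch$. It suffices to prove (10) for any deterministic family of $n\to\infty$ segments, of lengths in $[1,\kappa]$, whose empirical law converges to $\mu$.

Let $k(x)>0$ be the probability that a random wire crosses $x$. Let $\tau(x)>0$ be the probability that two random wires form a triangle of the graph with $x$. Configurations in which a small perturbation changes a crossing have probability zero. By compactness, the corresponding empirical frequencies converge uniformly in $x$.

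After removal, the degree and triangle count at a node have variances $O(n)$ and $O(n^3)$. Its local clustering coefficient is therefore $(1-p_{\mathrm{er}})\tau(x)/k(x)^2+o_P(1)$. Averaging gives the first limit, with $\mathrm{CC}_0=\int\tau/k^2\,d\mu$.

Two disjoint segments at distance $G$ need at least $\lceil G/\kappa\rceil$ intermediate segments to be connected. For almost every pair, $G/\kappa$ is not an integer, and this many suffice. Indeed, join interior points of the two segments by a slightly bent polygonal line with that many sides, each shorter than $\kappa$. Extend each side to length $\kappa$.

The resulting crossings persist under small perturbations, so each intermediate position has at least $cn$ candidates. Choosing surviving edges successively, with a common neighbour at the last step, gives a path except with probability $Ce^{-cn}$.

With one more intermediate segment, the construction works for every pair. By compactness, finitely many such chains serve all pairs. Hence the graph is connected and has bounded diameter with probability tending to one. A crossing pair is at distance one if its edge survives, and otherwise at distance two with probability tending to one. Averaging over pairs proves the second limit. $\square$

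The distance $G$ differs from the distance between wire centres by at most $\kappa$. The limiting PL therefore grows linearly with the relative sample size $R$, unlike the logarithmic growth associated with **small-world** networks [22]. In this dense regime, edge removal reduces CC proportionally but changes PL only by $O(R^{-2})$.

The limits (10) do not depend on the individual sample, so Theorem 2 does not prevent their estimation above $\eta_c$. What is lost there is the location of that sample's wires, which a device-specific simulation needs.

## Conclusions

Within the independent-wire model, we have found the sharp density limit for extracting a nanowire graph from a binarized photomicrograph. Selecting whole wires succeeds below $\eta_c=\ln K-\ln\ln A$, and no procedure has a higher threshold. A skeleton already loses a positive fraction of the meshes at any fixed coverage. Keeping additive grey levels extends recovery to $A/\ln^{13}A$. Throughout these ranges, the recovered graph gives asymptotically correct values of CC and PL under random edge removal.

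The results assume straight wires of a common apparent width, a known length range and periodic boundaries. Real films can be curved and spatially correlated [6]. The constants have not been optimized, and the pipeline has not been tested on experimental images. It also does not decide which cross-points are physical contacts. It does return the whole wires that stacking models [2,3] take as input, which makes applying those models to individual samples a natural next step.
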